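# Minimax Testing and Estimation with Total Variation on an Arbitrary Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider signals of bounded total variation (TV) on an arbitrary weighted graph. We determine, up to universal constants, the minimax boundary for detecting such a signal and the minimax risk for estimating it. Both are explicit functions of one sequence of isoperimetric constants. The same formula governs two-sample testing on any graph, once each vertex receives logarithmically many observations. In each problem the hardest signals are spatially localized bumps on disjoint sets of small boundary. The optimal procedures are built from linear programs, and they rest on a Sobolev-type inequality that holds on every graph with an absolute constant.

## 1 Introduction

Let $G=(V,E)$ be an undirected graph with $N$ vertices, edge weights $\omega_{vv'}>0$ and vertex weights $\mu_v>0$. The *graph total variation* of $f:V\to\mathbb R$ and the *cut* of $S\subseteq V$ are
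$$
\mathrm{TV}(f)=\sum_{\{v,v'\}\in E}\omega_{vv'}|f(v)-f(v')|,\qquad \mathrm{cut}(S)=\mathrm{TV}(\mathbf 1_S).
$$

Green, Balakrishnan and Tibshirani (2024) used graph TV to build a two-sample test, based on the associated integral probability metric (IPM). They proved it optimal in dimension $d\ge3$, for a neighborhood graph and densities bounded above and below on a cube. Their lower bound comes from spatially localized alternatives. Their test makes sense on any connected graph, but their upper bound goes through the spectrum of a lattice, and they ask how far its assumptions can be relaxed.

The rest of the literature on graph TV is in a similar position: sharp rates have been found one family of graphs at a time. The underlying question is which feature of a graph determines how hard it is to detect, or to estimate, a signal of small TV.

We answer this question for every graph. Define the isoperimetric constants
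$$
h_k=\min_{S_1,\dots,S_k}\ \max_{j\le k}\ \frac{\mathrm{cut}(S_j)}{\sqrt{\mu(S_j)}},\qquad k=1,\dots,N, \tag{1}
$$
where the minimum is over disjoint nonempty sets. Note that $h_1=0$. For $p\in\{1,2\}$ and $t>0$, put
$$
\Psi_p(t)=\max\Big\{su^2:\ s,k\in\{1,\dots,N\},\ \ 1\le u^2\le\log\frac{ek}{s^p},\ \ s\,u\,h_k\le t\Big\}. \tag{2}
$$
Formula (2) describes $s$ bumps, each of norm $u$, hidden among $k$ disjoint sets and paid for from a TV budget $t$. We prove that nothing else is harder. Over the TV ball of radius $t$, the minimax estimation risk is of order $\Psi_1(t)$, and the squared detection boundary is of order $\Psi_2(t)$. The constants do not depend on the graph, the weights or $t$.

### 1.1 Illustrative example

Let $G$ be the $L\times W$ grid, with $W\le L$ and unit weights. A set with at most $N/2$ vertices has $\mathrm{cut}(S)\gtrsim\min\{\sqrt{|S|},W\}$, and one of any $k$ disjoint sets has at most $N/k$ vertices. Slabs and single vertices give matching upper bounds, so $h_k\asymp\min\{\sqrt{kW/L},1\}$ for $k\ge2$. For $\sqrt{\log N}\le t\le N^{1/3}$, formula (2) gives
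$$
\Psi_1(t)\asymp(L/W)^{1/3}t^{2/3}+t\sqrt{\log N},\qquad
\Psi_2(t)\asymp(L/W)^{1/4}t^{1/2}+t\sqrt{\log N}.
$$
At $W=1$ these are the classical univariate rates for estimation and testing. At $W=L$ the first is the lower bound of Sadhanala, Wang and Tibshirani (2016) for images. The formula also locates the transition between the two, logarithms included.

### 1.2 Outline and summary

Section 2 constructs a convex loss adapted to the graph and states its key property, Proposition 1.

Section 3 contains the main results.

- Theorem 1 gives the detection boundary and the estimation risk in Gaussian regression, on every graph.
- Theorem 2 gives the detection boundary for two-sample testing.

In both, the signal has bounded TV and its size is measured in $L^2$. Section 4 treats separation in the TV IPM instead. There we allow every connected graph and every pair of distributions, but our bounds differ by logarithmic factors. Proofs are in the appendix.

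### 1.3 Related work

Rates for TV estimation are known on the chain (Mammen and van de Geer, 1997), on bounded-degree trees (Padilla et al., 2018) and, up to logarithms, on grids and neighborhood graphs (Hütter and Rigollet, 2016; Sadhanala et al., 2016; Padilla et al., 2020). Hütter and Rigollet (2016) and Padilla et al. (2018) also give upper bounds on general graphs, which are known to be tight only for particular families. Fan and Guan (2018) study piecewise constant signals on general graphs, and Lifshits and Linde (2011) study the entropy of TV balls on weighted trees. Local metric entropy characterizes the risk over any bounded convex set (Neykov, 2023), but it has to be computed for each graph.

For testing, the univariate rate is due to Lepski and Spokoiny (1999). Cluster detection is studied by Addario-Berry et al. (2010) and Arias-Castro, Candès and Durand (2011). Sharpnack, Krishnamurthy and Singh (2013) and Sharpnack, Rinaldo and Singh (2016) give tests on general graphs, with guarantees in terms of effective resistances or the spectrum. Bun, Desai and Ferreira Pinto (2026) study identity testing against general classes of distinguishers. We know of no earlier matching bounds for TV balls on all graphs, for testing or for estimation.

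Several of our tools are borrowed.

- Proposition 1 is a graph analogue of the improved Sobolev inequalities of Cohen et al. (1999), and we use the truncation argument of Ledoux (2003). Del Álamo, Li and Munk (2021) used such inequalities for estimation in Euclidean space.
- Our linear programs are dual to spreading metrics (Even et al., 2000), and we analyze them by a variant of region growing (Leighton and Rao, 1999).
- The $h_k$ are the multiway Cheeger constants of Lee, Oveis Gharan and Trevisan (2014), with $\sqrt{\mu(S)}$ in place of $\mu(S)$.
- Our lower bounds are the standard ones for sparse vectors (Donoho and Johnstone, 1994; Baraud, 2002).

The new step is to construct, on any graph, the averaging operators that Ledoux's argument needs, without losing a logarithm.

### 1.4 Notation

Norms $\|\cdot\|$, inner products and gradients are taken in $L^2(\mu)$. For nonempty $T\subseteq V$, we write $f_T=\mu(T)^{-1}\int_Tf\,d\mu$ for the average of $f$ over $T$. Let $\Theta(t)=\{\theta:\mathrm{TV}(\theta)\le t\}$ and $\kappa(\tau)=\max\{k:h_k\le\tau\}$. For a pseudometric $d$ on $V$, let $\mathrm{vol}(d)=\sum_{\{v,v'\}\in E}\omega_{vv'}d(v,v')$. The letter $a$ always ranges over $\{2^j:j\in\mathbb Z\}$. All constants $c,C,C_0,C_1,\dots$, including those implicit in $\lesssim$ and $\asymp$, are universal.

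## 2 A Multiscale Loss

The usual analysis of TV methods bounds the dual TV norm of the noise. This cannot give sharp results on all graphs. On the planar grid that norm is of order $(\log N)^{3/4}$ (Ding and Wirth, 2023), whereas the example above involves only $\sqrt{\log N}$. We work instead with thresholded local averages.

### 2.1 Routings

Fix parameters $\lambda>0$ and $U\ge1$, and let $A=10^6$. A *routing* $\gamma$ assigns to each vertex $x$ a probability distribution $\gamma_x$ on nonempty sets $T\subseteq V$. Write
$$
\gamma[F]=\sum_x\mu_x\sum_T\gamma_x(T)F(x,T).
$$
The routing is *admissible* for a weight $w(x,T)\ge0$ if
$$
\gamma\big[w\cdot d(x,\cdot)_T\big]\le A\lambda\,\mathrm{vol}(d)\quad\text{for every pseudometric } d, \tag{3}
$$
$$
\gamma[b_T]\le A\int b\,d\mu\quad\text{for every } b\ge0. \tag{4}
$$
Condition (3) says that each vertex can spread its weighted mass over its sets without congesting any edge. Condition (4) says that no vertex receives too much mass. The trivial routing $T=\{x\}$ is always admissible.

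For an amplitude $a$, put $\nu=a^2\mu(T)$. This is the squared signal-to-noise ratio of a signal of height $a$ on $T$. Among routings admissible for $w\equiv a$, let $\gamma^a$ minimize $\gamma[\phi_a]$, where
$$
\phi_a(T)=a^2e^{-\nu/8}\,\mathbf 1\{\nu<U^2\}.
$$
Let $\alpha(x)$ be the largest $a$ with $\gamma^a_x\{\nu<1\}>1/2$. It exists because the inequality holds for all small $a$ and fails for all large $a$. Put
$$
w_*(x,T)=\max\{\alpha(x),\mu(T)^{-1/2}\},
$$
and let $\gamma^*$ minimize $\gamma[w_*^2]$ among routings admissible for $w_*$. Each of these problems is a linear program.

### 2.2 The loss and a Sobolev inequality

Define the loss $\mathcal L$ and the total cost $\mathcal V$ by
$$
\mathcal L(f)=\gamma^*[f_T^2]+\sum_a\gamma^a\big[a(|f_T|-a)_+\mathbf 1\{1\le\nu<U^2\}\big],
\qquad
\mathcal V=\gamma^*[w_*^2]+\sum_a\gamma^a[\phi_a].
$$
The loss is convex and even, and only finitely many amplitudes contribute to it. Its first term is a $\chi^2$-type statistic, sensitive to diffuse signals. The second is sensitive to localized ones.

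**Proposition 1.** *The following hold on every graph.*

(i) *For every $f$,*
$$
\min\{\|f\|^2,\,U\|f\|\}\le C\big(\lambda\mathrm{TV}(f)+\mathcal L(f)\big).
$$

(ii) *If $\kappa(u/\lambda)\le Ke^{u^2}$ for all $1\le u\le U$, then $\mathcal V\le CK$.*

Part (ii) compares flows with cuts, and such comparisons normally lose a factor $\log N$. The square root in (1) removes this loss: where balls grow quickly, a smaller ball has a better isoperimetric ratio.

## 3 Minimax Testing and Estimation

### 3.1 Problem setup

In the regression model we observe $y=\theta+\xi$, with independent $\xi_v\sim N(0,1/\mu_v)$. Any noise level can be absorbed into $\mu$.

The *detection boundary* $\rho^*(t)$ is the infimum of those $\rho$ for which some level-$1/4$ test of $\theta=0$ has power at least $3/4$ against every $\theta\in\Theta(t)$ with $\|\theta\|\ge\rho$. The *minimax risk* is
$$
\mathcal R^*(t)=\inf_{\hat\theta}\sup_{\theta\in\Theta(t)}\mathbb E\|\hat\theta-\theta\|^2 .
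$$

### 3.2 Regression

**Theorem 1.** *For every graph, all positive edge and vertex weights, and every $t>0$,*
$$
c\,\Psi_2(t)\le\rho^*(t)^2\le C\,\Psi_2(t),\qquad c\,\Psi_1(t)\le\mathcal R^*(t)\le C\,\Psi_1(t).
$$
*The first upper bound is attained by rejecting for large $\mathcal L(y)$. The second is attained by minimizing $\mathcal L(y-\vartheta)$ over $\vartheta\in\Theta(t)$. The parameters of the loss are $\lambda=R/t$ and $U=\sqrt R$, where $R=C_1\Psi_2(t)$ for testing and $R=C_1\Psi_1(t)$ for estimation.*

**Remark 1.** There is no assumption on degrees, connectivity, dimension or volume growth. The upper bound for estimation also holds for sub-Gaussian noise, as in Lemma 3.

**Remark 2.** Suppose $\mu\equiv1$. Then only $O(\log(NU))$ of the programs need to be solved. Their costs and weights depend on $T$ only through $|T|$, so a violated dual constraint can be found by sorting. The ellipsoid method therefore finds routings of polynomial support in polynomial time.

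The upper bounds use the $h_k$ only through the inequality $\mathcal V\le CR^p$. One can thus double $R$, from a large constant, until this inequality holds, and never compute $h_k$. This also approximates both minimax rates within a constant factor.

### 3.3 Two-sample testing

Now suppose we observe $n$ independent draws from each of two distributions $P,Q$ on $V$. The vertices might be the bins of a partition or the nodes of a network. Write
$$
P=(1+\theta)\pi,\qquad Q=(1-\theta)\pi,
$$
where $\pi=(P+Q)/2$ is the pooled distribution, and take $\mu=n\pi$. Then $\|\theta\|^2$ is of the order of $n$ times the squared Hellinger distance.

**Theorem 2.** *Let $N\ge2$. Suppose that $n\pi_v\ge C_0\log(eN)$ for all $v$, and that $\Psi_2(t)\ge\log(eN)$.*

(i) *There is a randomized test, depending only on $G$, $t$ and $n$, that has level $1/4$ for all $P=Q$. It has power at least $3/4$ against every pair with pooled distribution $\pi$, $\mathrm{TV}(\theta)\le t$ and $\|\theta\|^2\ge C\Psi_2(t)$.*

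(ii) *Every level-$1/4$ test, even one that knows $\pi$, has power below $3/4$ against some pair with pooled distribution $\pi$, $\mathrm{TV}(\theta)\le t$ and $\|\theta\|^2\ge c\Psi_2(t)$.*

**Remark 3.** The pooled distribution need not be close to uniform. The requirement of logarithmically many points per vertex parallels the choice of neighborhood radius in Green et al. (2024).

## 4 Extensions

### 4.1 Separation in the TV IPM

For connected $G$ with $N\ge2$, the TV IPM is
$$
d_G(P,Q)=\max_{S\ne\emptyset,V}\frac{|P(S)-Q(S)|}{\mathrm{cut}(S)}.
$$
Isoperimetry also governs testing in this metric, with no condition on the distributions. Define
$$
\Phi_n(\pi)=\max\Big\{\frac{\min\{\pi(S),\sqrt{\pi(S)/n}\}}{\mathrm{cut}(S)}:\ S\ne\emptyset,\ \pi(S)\le\frac12\Big\}.
$$
The following is a short consequence of a theorem of Räcke (2008).

**Proposition 2.** *There is a level-$1/4$ test with power at least $3/4$ against every $P\ne Q$ with $d_G(P,Q)\ge C(\log N)^{3/2}\,\Phi_n\big(\frac{P+Q}2\big)$. For each $\pi$, no level-$1/4$ test has power at least $3/4$ against all pairs with pooled distribution $\pi$ and $d_G(P,Q)\ge\Phi_n(\pi)/2$.*

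### 4.2 Open questions

We have not removed the logarithmic gap in Proposition 2, or the two logarithmic conditions in Theorem 2. The procedures in Theorems 1 and 2 need to know $t$. We also do not identify the graphs on which TV denoising, or the graph TV test itself, is optimal up to constants.

## A Proof of Proposition 1

Section A.1 proves part (i). Part (ii) takes three steps.

1. A covering lemma turns any dual solution of our linear programs into disjoint sets of small boundary.
2. A packing lemma merges families of such sets that have different sizes.
3. Duality then bounds $\mathcal V$ in terms of $\kappa$.

### A.1 The Sobolev inequality

Suppose first that $\|f\|\le U$. Define the truncations
$$
f^a=\mathrm{sign}(f)\min\{(|f|-4a)_+,\,4a\}.
$$
They are nondecreasing functions of $f$ that sum to $f$, so $\sum_a\mathrm{TV}(f^a)=\mathrm{TV}(f)$. Let $\eta=1/(6144A)$ and $g^a=|f|\,\mathbf 1\{|f|>a/\eta\}$.

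For $x$ with $f(x)\ne0$, let $a=a(x)$ satisfy $8a\le|f(x)|<16a$. We claim that for every $T$,
$$
a^2\le a^2\mathbf 1\{|f_T|\ge2a\}+\frac a{4\eta}\,\big|f^a(x)-f^a(\cdot)\big|_T+2a\,(g^a)_T. \tag{5}
$$
By symmetry take $f(x)>0$, so that $f^a(x)=4a$. If $f\le4a$ on at least an $\eta$ fraction of the mass of $T$, the second term is at least $a^2$. If $(g^a)_T\ge a/2$, the third term is at least $a^2$. Otherwise, since $f\ge-a/\eta-g^a$ everywhere,
$$
f_T\ge4a(1-\eta)-a-a/2\ge2a.
$$
This proves (5). We now average it over $T$, in one of two ways.

- If $a(x)>\alpha(x)$, draw $T$ from $\gamma^a_x$ conditioned on $\nu\ge1$, an event of probability at least $1/2$. Since $|f_T|\le a\|f\|/\sqrt\nu$, the event $|f_T|\ge2a$ forces $\nu<U^2$. So the first term of (5) is at most $a(|f_T|-a)_+\mathbf 1\{1\le\nu<U^2\}$.
- If $a(x)\le\alpha(x)$, draw $T$ from $\gamma^*_x$. Then $w_*(x,T)\ge a$, and the first term of (5) is at most $f_T^2$.

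Sum over $x$ with weights $\mu_x$. For each $a$, apply (3) with $d(x,v)=|f^a(x)-f^a(v)|$ and (4) with $b=g^a$, to both $\gamma^a$ and $\gamma^*$. This gives
$$
\frac{\|f\|^2}{256}\le2\mathcal L(f)+\frac{3A\lambda}{4\eta}\sum_a\mathrm{TV}(f^a)+6A\sum_aa\int g^a\,d\mu .
$$
We have $\sum_aa\,g^a\le2\eta f^2$ pointwise, so the last term is at most $\|f\|^2/512$. Absorbing it gives $\|f\|^2\le C(\lambda\mathrm{TV}(f)+\mathcal L(f))$.

If $\|f\|>U$, apply this bound to $Uf/\|f\|$. The function $\lambda\mathrm{TV}+\mathcal L$ is convex and vanishes at $0$, so we obtain $U\|f\|\le C(\lambda\mathrm{TV}(f)+\mathcal L(f))$. ∎

### A.2 Step 1: Covering

**Lemma 1.** *Let $d$ be a pseudometric with closed balls $B(x,r)$, and let $b,\psi\ge0$. For each $x$ with $\psi(x)>0$, let $r(x)>0$ be such that $\psi(x)/2\le\psi\le2\psi(x)$ on $B(x,r(x))$, and put*
$$
T_x=\{v\in B(x,r(x)):b(v)\le\psi(x)/2\}.
$$
*Then there are disjoint nonempty sets $S_j$, and vertices $x_j$ with $\psi(x_j)>0$, such that*
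$$
\mu(S_j)\le2\mu(T_{x_j}),\qquad
\lambda\,\mathrm{cut}(S_j)\le\frac{\psi(x_j)}{96\,r(x_j)}\sqrt{\mu(T_{x_j})\mu(S_j)}, \tag{6}
$$
*and*
$$
\int\psi\,d\mu\le260\int b\,d\mu+10^5\lambda\,\mathrm{vol}(d)+32\sum_j\psi(x_j)\mu(S_j). \tag{7}
$$

*Proof.* Let $H=\{v:\psi(v)>0,\ b(v)\le\psi(v)/4\}$. Then $\int_{V\setminus H}\psi\,d\mu\le4\int b\,d\mu$.

*Choice of scale.* For $x\in H$ and integers $i\ge0$, let $m_i(x)=\mu(H\cap B(x,4^{-i}r(x)))$. We have $m_0(x)\le\mu(T_x)$, because $H\cap B(x,r(x))\subseteq T_x$. Also $m_i(x)\ge\mu_x$, so some $i=i(x)$ minimizes $16^im_i(x)$. For this $i$, set $s(x)=4^{-i}r(x)$. Then
$$
m_i(x)\le16^{-i}\mu(T_x),\qquad m_{i+1}(x)\ge m_i(x)/16. \tag{8}
$$

*Choice of balls.* Go through $H$ in decreasing order of $s(x)$, and select $x$ if $B(x,s(x)/3)$ misses all previously selected balls. Call the selected points $x_j$, and write $s_j=s(x_j)$ and $\psi_j=\psi(x_j)$. The balls $B(x_j,s_j)$ cover $H$.

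Consider the functions $\min\{(s_j/3-d(x_j,\cdot))_+,\ s_j/12\}$. They are 1-Lipschitz and have disjoint supports, so their total variations sum to at most $2\,\mathrm{vol}(d)$. The total variation of the $j$th is $\int_{s_j/4}^{s_j/3}\mathrm{cut}(B(x_j,\tau))\,d\tau$. Hence there are disjoint balls $S_j=B(x_j,\tau_j)$, with $s_j/4\le\tau_j\le s_j/3$, such that
$$
\sum_js_j\,\mathrm{cut}(S_j)\le24\,\mathrm{vol}(d). \tag{9}
$$
By the covering property and the second inequality in (8),
$$
\int_H\psi\,d\mu\le32\sum_j\psi_j\,\mu(H\cap S_j).
$$

*Three kinds of balls.* Suppose first that $\mu(S_j)>2\mu(H\cap S_j)$. On $S_j\setminus H$ we have $b>\psi/4\ge\psi_j/8$. Hence $\psi_j\mu(H\cap S_j)\le8\int_{S_j}b\,d\mu$, and these indices contribute at most $256\int b\,d\mu$. Every other index satisfies the first inequality in (6).

Suppose next that the second inequality in (6) fails. The first inequality in (8) gives $\sqrt{\mu(T_{x_j})\mu(S_j)}\ge4^{i(x_j)}\mu(H\cap S_j)$. Therefore
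$$
\psi_j\mu(H\cap S_j)\le96\lambda s_j\,\mathrm{cut}(S_j).
$$
By (9), these indices contribute at most $32\cdot96\cdot24\,\lambda\,\mathrm{vol}(d)\le10^5\lambda\,\mathrm{vol}(d)$.

The remaining indices satisfy (6). Keeping only these gives (7). ∎

### A.3 Step 2: Packing

For $l\in\mathbb Z$ and $\tau>0$, let $\kappa_l(\tau)$ be the largest number of disjoint sets with $4^l\le\mu(S)<4^{l+1}$ and $\mathrm{cut}(S)\le\tau\sqrt{\mu(S)}$.

**Lemma 2.** $\sum_l\kappa_l(\tau)\le6\,\kappa(3\tau)$.

*Proof.* Take a largest family for each $l$, and process the families in increasing order of $l$. Let $W_l$ be the union of the sets kept at levels below $l$. Keep a set $S$ at level $l$ if both of the following hold:

- $\mu(S\cap W_l)\le\mu(S)/2$;
- the edges between $S\setminus W_l$ and $W_l$ have total weight at most $\tau\sqrt{\mu(S)}$.

Let $n_l$ be the number of sets kept at level $l$. The remainders $S\setminus W_l$ of the kept sets are pairwise disjoint, and
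$$
\mathrm{cut}(S\setminus W_l)\le2\tau\sqrt{\mu(S)}\le3\tau\sqrt{\mu(S\setminus W_l)}.
$$
So $\sum_ln_l\le\kappa(3\tau)$.

The sets at level $l$ are disjoint, so the number discarded there is at most
$$
\frac{2\mu(W_l)}{4^l}+\frac{\mathrm{cut}(W_l)}{\tau2^l}\le\sum_{l'<l}n_{l'}\big(8\cdot4^{l'-l}+2\cdot2^{l'-l}\big).
$$
Summing over $l$, at most $5\sum_ln_l$ sets are discarded in total. ∎

### A.4 Step 3: The value of the linear programs

Pseudometrics form a polyhedral cone, so linear programming duality applies. The minimum of $\gamma[\phi]$ over routings admissible for $w$ equals
$$
\sup_{d,\ b\ge0}\Big\{\int\psi\,d\mu-A\lambda\,\mathrm{vol}(d)-A\int b\,d\mu\Big\}, \tag{10}
$$
where
$$
\psi(x)=\min_T\big\{\phi(x,T)+w(x,T)\,d(x,\cdot)_T+b_T\big\}.
$$

**The programs for $\gamma^a$.** Fix $a$, $d$ and $b$. Here $\psi$ is a minimum of $a$-Lipschitz functions, so Lemma 1 applies with $r=\psi/(4a)$. If $T_x$ is nonempty, then taking $T=T_x$ in the definition of $\psi(x)$ gives $\phi_a(T_x)\ge\psi(x)/4$.

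Write $\nu_j=a^2\mu(T_{x_j})$. It follows that $\nu_j<U^2$ and $\psi(x_j)\le4a^2e^{-\nu_j/8}$. Moreover, (6) becomes
$$
a^2\mu(S_j)\le2\nu_j,\qquad \mathrm{cut}(S_j)\le\frac{\sqrt{\nu_j}}{24\lambda}\sqrt{\mu(S_j)}.
$$
By (7), the objective in (10) is at most $128\sum_ja^2e^{-\nu_j/8}\mu(S_j)$.

Group the indices $j$ by the smallest integer $i\ge0$ with $\nu_j\le4^i$, and by the level $l$ of $\mu(S_j)$. Then $2^i\le2U$ and $e^{-\nu_j/8}\le2e^{-4^i/32}$. We obtain a bound that does not depend on $d$ or $b$:
$$
\gamma^a[\phi_a]\le C\sum_{i\ge0:\ 2^i\le2U}e^{-4^i/32}\sum_{l:\ a^24^l\le2\cdot4^i}a^24^l\,\kappa_l\Big(\frac{2^i}{24\lambda}\Big).
$$
Now sum over $a$. For fixed $i$ and $l$, the factors $a^24^l$ form a geometric series with sum at most $3\cdot4^i$. Lemma 2 and the hypothesis of part (ii) then give
$$
\sum_a\gamma^a[\phi_a]\le C\sum_{i\ge0:\ 2^i\le2U}4^ie^{-4^i/32}\,\kappa\Big(\frac{2^i}{8\lambda}\Big)\le CK\sum_{i\ge0}4^ie^{-4^i/64}\le CK.
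$$
When $2^i<8$ we used $\kappa(2^i/(8\lambda))\le\kappa(1/\lambda)\le eK$.

Since $U\ge1$, we have $\phi_a\ge e^{-1/8}a^2$ whenever $\nu<1$. The definition of $\alpha$ therefore gives
$$
\int\alpha^2\,d\mu\le3\sum_a\gamma^a[\phi_a]\le CK. \tag{11}
$$

**The program for $\gamma^*$.** Fix $d$ and $b$, and let
$$
\varrho(x)=\min_T\max\big\{\mu(T)^{-1/2},\ d(x,\cdot)_T,\ \sqrt{b_T}\big\}.
$$
This function is positive and 1-Lipschitz. The function $\psi$ in (10) is at most $3\varrho^2+3\alpha^2$.

Apply Lemma 1 to the function $\varrho^2$, with $r=\varrho/4$. If $T_x$ is nonempty, then for $T=T_x$ the last two entries of the maximum are smaller than $\varrho(x)$. Hence $\mu(T_x)\le\varrho(x)^{-2}$, and (6) gives
$$
\varrho(x_j)^2\mu(S_j)\le2,\qquad \mathrm{cut}(S_j)\le\sqrt{\mu(S_j)}/\lambda .
$$
There are at most $\kappa(1/\lambda)\le eK$ such sets. By (7) and (11), the objective in (10) is at most $192eK+3\int\alpha^2\,d\mu\le CK$. Thus $\gamma^*[w_*^2]\le CK$, which completes the proof of part (ii). ∎

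## B Proof of Theorem 1

### B.1 Choice of parameters

Let $R\ge2\Psi_p(t)$ and $\lambda=R/t$. We claim that
$$
\kappa(u/\lambda)\le R^pe^{u^2}\qquad\text{for }1\le u\le\sqrt R. \tag{12}
$$
Put $k=\kappa(u/\lambda)$ and $s=\lfloor R/u^2\rfloor$. Then $suh_k\le su^2t/R\le t$, while $su^2>R/2\ge\Psi_p(t)$. So $(s,k,u)$ is not feasible in (2), which forces $u^2>\log(ek/s^p)$. This gives (12).

With $U=\sqrt R$, Proposition 1(ii) now gives $\mathcal V\le CR^p$.

### B.2 Moments of the loss

**Lemma 3.** *Let $y=\theta+\xi$ with $\mathbb E\xi=0$. Suppose that $\mathbb E\xi_T^2\le1/\mu(T)$ and $\mathbb P(|\xi_T|>r)\le2e^{-\mu(T)r^2/2}$ for all $T$ and $r>0$. Then, for a subgradient $\nabla\mathcal L$,*
$$
\big(\mathbb E\,\mathcal L(\xi)^2\big)^{1/2}\le C\mathcal V,\qquad
\mathbb E\|\nabla\mathcal L(y)\|^2\le C(\mathcal V+\|\theta\|^2).
$$

*Proof.* Integrating the tail bound gives $(\mathbb E\xi_T^4)^{1/2}\le4/\mu(T)$. For $\nu\ge1$ it also gives $(\mathbb E\,a^2(|\xi_T|-a)_+^2)^{1/2}\le2a^2e^{-\nu/4}$. The first claim follows from Minkowski's inequality.

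The first term of $\mathcal L$ is a quadratic form $\langle f,\Sigma f\rangle$, and $0\preceq\Sigma\preceq AI$ by Jensen's inequality and (4). Its gradient satisfies
$$
\mathbb E\|2\Sigma y\|^2\le4A\,\mathbb E\langle y,\Sigma y\rangle\le4A(A\|\theta\|^2+\mathcal V).
$$

The term of $\mathcal L$ with amplitude $a$ has subgradient
$$
D_a=a\,\gamma^a\big[\mathrm{sign}(y_T)\,I_a\,\mathbf 1_T/\mu(T)\big],\qquad I_a=\mathbf 1\{|y_T|>a,\ 1\le\nu<U^2\}.
$$
Clearly $\int|D_a|\,d\mu\le a\,\gamma^a[I_a]$, and $\max|D_a|\le Aa$ by (4). Therefore
$$
\Big\|\sum_aD_a\Big\|^2\le2\sum_a\int|D_a|\,d\mu\sum_{a'\le a}\max|D_{a'}|\le4A\sum_aa^2\gamma^a[I_a].
$$
If $|y_T|>a$, then $|\xi_T|>a/2$ or $|\theta_T|>a/2$. In the latter case the average of $|\theta|\mathbf 1\{|\theta|>a/4\}$ over $T$ exceeds $a/4$. Hence
$$
a^2\,\mathbb EI_a\le2\phi_a(T)+4a\big(|\theta|\mathbf 1\{|\theta|>a/4\}\big)_T.
$$
By (4), $\sum_aa^2\gamma^a[\mathbb EI_a]\le2\mathcal V+32A\|\theta\|^2$. ∎

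### B.3 Upper bound for estimation

Here $\mathcal V\le CR$. By Proposition 1(i) the objective is coercive, so a minimizer $\hat\theta$ exists. Put $f=(\hat\theta-\theta)/2$. Then $\mathrm{TV}(f)\le t$. Since $\mathcal L$ is convex and even,
$$
\mathcal L(f)\le\tfrac12\mathcal L(\xi)+\tfrac12\mathcal L(y-\hat\theta)\le\mathcal L(\xi).
$$
Let $M=R+\mathcal L(\xi)$. Proposition 1(i) gives $\|f\|^2\le C(M+M^2/R)$, and Lemma 3 gives $\mathbb EM^2\le CR^2$. Hence $\mathbb E\|\hat\theta-\theta\|^2\le CR$.

### B.4 Upper bound for testing

Here $\mathcal V\le CR^2$. Lemma 3 and the Gaussian Poincaré inequality give
$$
\mathrm{Var}_\theta\,\mathcal L(y)\le C(R^2+\|\theta\|^2). \tag{13}
$$

For a term with $\nu\ge1$, let $F(z)=\mathbb E\,a(|z+\xi_T|-a)_+$. This function is convex and even, so it is minimized at $0$. Jensen's inequality gives $F(z)\ge a(|z|-a)_+$, and $F(0)\le\mathbb E\xi_T^2/4\le a^2/4$. It follows that
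$$
F(z)-F(0)\ge a(|z|/2-a)_+ . \tag{14}
$$
The mean of the quadratic term increases by exactly $\gamma^*[\theta_T^2]$. Thus
$$
\mathbb E_\theta\mathcal L(y)-\mathbb E_0\mathcal L(y)\ge\mathcal L(\theta/2).
$$

Let $\theta\in\Theta(t)$ with $\|\theta\|\ge C_2\sqrt R$, where $C_2$ is large. Proposition 1(i) gives $\mathcal L(\theta/2)\ge c\sqrt R\,\|\theta\|$. By (13), both standard deviations are at most $C(C_2^{-1}+R^{-1/2})$ times this gap, and $R\ge C_1$.

Take $C_1$ and $C_2$ large, and reject when $\mathcal L(y)$ exceeds its null mean by more than two null standard deviations. By Chebyshev's inequality, both errors are at most $1/4$.

### B.5 Lower bounds

Let $(s,k,u)$ attain the maximum in (2), and let $S_1,\dots,S_k$ attain $h_k$. The functions $e_j=\mathbf 1_{S_j}/\sqrt{\mu(S_j)}$ are orthonormal, and $\mathrm{TV}(e_j)\le h_k$.

Form $s$ disjoint blocks of $B=\lfloor k/s\rfloor\ge k/(2s)$ indices. Independently in each block, choose an index $j$ and a sign uniformly at random. Let $\theta$ be the sum of the $s$ resulting terms $\pm(u/2)e_j$. Then $\theta\in\Theta(t)$ and $\|\theta\|^2=su^2/4$.

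*Testing ($p=2$).* We have $s/B\le2e^{1-u^2}$. By convexity,
$$
\cosh(\delta u^2)-1\le\delta e^{u^2}/2\qquad\text{for }0\le\delta\le1. \tag{15}
$$
Let $\theta'$ be an independent copy of $\theta$. The second moment of the mixture likelihood ratio is
$$
\mathbb Ee^{\langle\theta,\theta'\rangle}=\Big(1+\frac{\cosh(u^2/4)-1}B\Big)^s\le e^{e/4}<2.
$$
So the mixture is at total variation distance less than $1/2$ from the null. No test has both errors at most $1/4$, and $\rho^*(t)^2\ge\Psi_2(t)/4$.

*Estimation ($p=1$).* The blocks are independent problems, each with $2B$ equally likely hypotheses. Each hypothesis has a likelihood ratio against zero with second moment $e^{u^2/4}\le(2eB)^{1/4}$. By Cauchy–Schwarz, any rule identifies the correct hypothesis with probability at most
$$
\big((2eB)^{1/4}/(2B)\big)^{1/2}\le0.9 .
$$
The hypotheses are at least $u/\sqrt2$ apart, so each block contributes at least $u^2/80$ to the Bayes risk. Hence $\mathcal R^*(t)\ge\Psi_1(t)/80$. ∎

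## C Proof of Theorem 2

### C.1 Upper bound

**Reduction to signs.** Toss $n$ fair signs. For each $+$ take the next unused observation from $P$, and for each $-$ take the next one from $Q$. This produces $n$ independent labelled points. Their locations have law $\pi$, and a sign at $v$ has mean $\theta_v$. Flip each sign with probability $1/4$, so that its mean becomes $\vartheta_v=\theta_v/2$.

Condition on the locations. Let $\hat\mu_v$ be the number of points at $v$, and let $y_v$ be their average sign. Accept if some $\hat\mu_v=0$. Otherwise build $\mathcal L$ from the vertex weights $\hat\mu$, with
$$
R=C_1\max\{\Psi_2(t;\hat\mu),\log(eN)\},\qquad\lambda=R/t,\qquad U=\sqrt n .
$$
Reject when $\mathcal L(y)$ exceeds its mean under fair signs by more than two of its standard deviations under fair signs. When $P=Q$ the signs are conditionally fair, so the level is at most $1/4$.

By Chernoff's bound, $\mu/2\le\hat\mu\le2\mu$ with probability at least $0.99$. We work on this event, and from now on use the weights $\hat\mu$.

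We have $\Psi_2(2t)\le4\Psi_2(t)$. Indeed, in (2) one can replace $s$ by $\lfloor s/2\rfloor$ if $s\ge2$, or halve $u$ if $u\ge2$, and otherwise $su^2<4$. So $R\le 4C_1\Psi_2(t;\mu)$. Since $\kappa\le N\le e^R$, inequality (12) holds for all $u\ge1$, and $\mathcal V\le CR^2$.

**Variance.** Lemma 3 applies to $\xi=y-\vartheta$, by Hoeffding's inequality. The statistic is convex in the independent signs, so the Efron–Stein inequality gives
$$
\mathrm{Var}\,\mathcal L(y)\le4\,\mathbb E\|\nabla\mathcal L(y)\|^2\le C(R^2+\|\vartheta\|^2).
$$

**Mean.** Fix $T$ and an amplitude with $\nu\ge1$. Only $a<1$ matters, because $|y_T|\le1$. Let $m=\hat\mu(T)$. Write $a(|y_T|-a)_+=J(W)$, where $W$ is the number of positive signs in $T$. The second differences $\Delta^2J$ are nonnegative and sum to at most $4a/m$.

If all $m$ signs had the common mean $z=\vartheta_T$, then $\mathbb EJ(W)$ would be a Bernstein polynomial of a convex even function. It would thus be convex and even in $z$, and (14) would hold by the same argument as before.

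To compare with this case, equalize the success probabilities $p_i\in[1/4,3/4]$ two at a time, as in Hoeffding (1956). With $p_1+p_2$ fixed, $\mathbb EJ(W)$ is an affine function of $p_1p_2$. Its slope is $\mathbb E\Delta^2J(W')$, where $W'$ omits these two signs. Every atom of $W'$ has mass at most $C/\sqrt m$, so the slope is at most $Cam^{-3/2}$.

Each step raises $p_1p_2$ by half the amount by which it lowers $\sum_ip_i^2$. So the true mean is at least the equalized mean minus $Ca\,(\vartheta^2)_T/\sqrt m$.

For the quadratic term, $\mathbb Ey_T^2=1/m+\vartheta_T^2-(\vartheta^2)_T/m$. Summing over $a<1$ and using (4), we obtain
$$
\mathbb E_\vartheta\mathcal L(y)-\mathbb E_0\mathcal L(y)\ge\mathcal L(\vartheta/2)-\frac{C\|\vartheta\|^2}{\sqrt{\min_v\hat\mu_v}}\ge c\|\vartheta\|^2-R .
$$
The last step uses Proposition 1(i), the bound $\|\vartheta\|\le U$, and a large value of $C_0$. If $\|\vartheta\|^2\ge C_3R$ with $C_3$ large, Chebyshev's inequality gives conditional power at least $0.9$. This proves (i).

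### C.2 Lower bound

Take $(s,k,u)$ and the sets $S_j$ as in Section B.5. Since $\Psi_2(t)>1$, we have $k\ge2$. Keep the $\lfloor k/2\rfloor$ sets of smallest mass, so that their union has $\pi$-mass at most $1/2$. Because $s^2\le k$, they can be arranged in $s$ blocks of size $B\ge k/(6s)$, and $s/B\le6e^{1-u^2}$.

Draw $\zeta$ from the prior of Section B.5, with $u/5$ in place of $u/2$. Let $\theta=\zeta-\zeta_V$. Since $u^2\le\log(eN)\le\min_v\mu_v$, we have $|\theta|\le1$, so $(1\pm\theta)\pi$ are probability distributions. Also $\mathrm{TV}(\theta)\le t$. By Cauchy–Schwarz, $\|\theta\|^2\ge\|\zeta\|^2/2=su^2/50$.

Against the null $P=Q=\pi$, the second moment of the mixture likelihood ratio is
$$
\mathbb E\big(1+\langle\theta,\theta'\rangle/n\big)^{2n}\le\mathbb Ee^{2\langle\theta,\theta'\rangle}\le\mathbb Ee^{2\langle\zeta,\zeta'\rangle}\le e^{6e/25}<2 .
$$
The second inequality holds term by term in the exponential series: $\mathbb E\langle\theta,\theta'\rangle^j=\|\mathbb E\theta^{\otimes j}\|^2$, and centering is an orthogonal projection. The third follows from (15). As before, no test has both errors at most $1/4$. ∎

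## D Proof of Proposition 2

Räcke (2008) constructs a convex combination of decomposition trees for $G$. Each tree edge corresponds to a set $S\subseteq V$ and has capacity $\mathrm{cut}(S)$. Any demand that can be routed in all of the trees can be routed in $G$ with congestion $O(\log N)$. By Carathéodory's theorem, $|E|+1$ trees suffice.

Let $\mathcal S$ consist of these sets and their complements, so that $|\mathcal S|\le CN^3$. Routing the demand $P-Q$ shows that
$$
d_G(P,Q)\le C\log N\,\max_{S\in\mathcal S}\frac{|P(S)-Q(S)|}{\mathrm{cut}(S)}. \tag{16}
$$

Form $n$ labelled points as in Section C.1, without flipping. Let $N_S$ be the number of points in $S$, and let $D_S$ be the sum of their signs. Reject if $D_S^2>2N_S\log(8|\mathcal S|)$ for some $S\in\mathcal S$. By Hoeffding's inequality and a union bound, the level is at most $1/4$.

Under the stated alternative, (16) gives a set $S\in\mathcal S$ with $0<\pi(S)\le1/2$ and
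$$
|P(S)-Q(S)|\ge C_4\sqrt{\log N}\,\min\{\pi(S),\sqrt{\pi(S)/n}\},
$$
where $C_4$ can be made as large as we like. The left side is at most $2\pi(S)$, so the minimum equals its second entry. Thus $|\mathbb ED_S|\ge\frac{C_4}2\sqrt{n\pi(S)\log N}$. Since $\mathrm{Var}\,D_S\le\mathbb EN_S=n\pi(S)$, the inequalities of Markov and Chebyshev give power at least $3/4$.

For the lower bound, let $S$ attain $\Phi_n(\pi)$, which we may assume is positive. Take $P,Q=(1\pm\theta)\pi$ with
$$
\theta=\delta\Big(\frac{\mathbf 1_S}{\pi(S)}-\frac{\mathbf 1_{V\setminus S}}{1-\pi(S)}\Big),\qquad\delta=\frac14\min\{\pi(S),\sqrt{\pi(S)/n}\}.
$$
Then $d_G(P,Q)\ge\Phi_n(\pi)/2$ and $\int\theta^2\,d\pi\le1/(8n)$. The likelihood ratio against $P=Q=\pi$ has second moment at most $e^{1/4}<2$, so no test has both errors at most $1/4$. ∎
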